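\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UHF}{\operatorname{UHF}}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\begin{document}
\title[Filter representations of the Cuntz algebra]{Filter representations of the Cuntz algebra and the regularity threshold for finite decomposition}
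\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A filter bank $m$ on $\T^\nu$ with an expansive dilation defines a representation of the Cuntz algebra $\cO_N$ on $L^2(\T^\nu)$. For monomial filters, Bratteli and Jorgensen proved that this representation is a finite sum of irreducibles, each of which restricts to a finite sum of inequivalent irreducibles of $\UHF_N$. The result was later extended to trigonometric polynomials. We prove it for every measurable filter bank whose $L^2$ modulus of continuity is $o(1/\log(1/t))$. This is optimal: for every dilation it fails for some filter bank with modulus $O(1/\log(1/t))$, and on $\T^2$ it fails for a filter bank with this modulus in the uniform norm. We also show that the Bratteli--Jorgensen estimates for the number of irreducibles bound the sum of the squares of the multiplicities, and that multiplicities do occur.
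\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $\T^\nu=\R^\nu/\Z^\nu$, $e(t)=e^{2\pi it}$, and $z^n=e(n\cdot x)$ for $x\in\T^\nu$, $n\in\Z^\nu$. Fix a $\nu\times\nu$ integer matrix $\bN$ which is \emph{expansive}, meaning that all its eigenvalues have modulus greater than one. Let $N=|\det\bN|$, let $\bM$ be the transpose of $\bN$, and let $Tx=\bM x$ on $\T^\nu$. A \emph{filter bank} is a measurable map $m=(m_0,\dots,m_{N-1})$ into $\C^N$ such that, for almost every $y$,
\begin{equation}\label{bank}
\{m(x)\mid Tx=y\}\text{ is an orthonormal basis of }\C^N.
\end{equation}
The operators
\begin{equation}\label{rep}
S_i\xi=\sqrt N\,m_i\cdot(\xi\circ T)
\end{equation}
on $\cH=L^2(\T^\nu)$ satisfy $S_i^*S_j=\delta_{ij}$ and $\sum_iS_iS_i^*=1$, so they define a representation $\pi_m$ of the Cuntz algebra $\cO_N$. Let $\UHF_N\subset\cO_N$ be the gauge-invariant subalgebra, and put
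\[
\cA=\cA_m=\pi_m(\UHF_N)'.
\]
As in \cite{BJ99}, the irreducible subrepresentations of $\pi_m$ are called \emph{cycles}, and those of $\pi_m|_{\UHF_N}$ are called \emph{atoms}.

Bratteli and Jorgensen \cite{BJ99} treated the monomial filters $m_i=N^{-1/2}z^{d_i}$, where $D=\{d_i\}$ is a full set of residues modulo $\bN\Z^\nu$. They proved that $\pi_m$ is a finite sum of cycles, that each cycle is a finite sum of atoms, and that all these atoms are inequivalent. The number of atoms is the number of lattice points in $-\bT$, where
\begin{equation}\label{tile}
\bT=\Bigl\{\sum_{j\ge1}\bN^{-j}d_j\Bigm| d_j\in D\Bigr\}.
\end{equation}
It is at most $Cd^\nu$ with $d=\max_i|d_i|$. See \cite[Theorem 2.7, Corollaries 3.10--3.11, Proposition 3.12]{BJ99}. The arithmetic of the monomial case has been developed in \cite{JL12,HW18,VW26}, and the abstract theory of such representations in \cite{DP99,DHJ15}.

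The most general finiteness theorem known to us is that of Bratteli, Evans and Jorgensen \cite{BEJ00}, which builds on \cite{BJKW00}. It gives a finite decomposition into cycles, and of cycles into atoms, when the $m_i$ are trigonometric polynomials. These are the filters of compactly supported wavelets; they are studied further in \cite{BJ00,Jor01}. The proof uses a finite-dimensional cyclic subspace invariant under all the $S_i^*$, and it has no counterpart for filters with infinitely many Fourier coefficients. Among those, the filters whose moduli are the indicator functions of the $N$ standard arcs give irreducible representations \cite{BJ97}. Kribs \cite[Question 4.1]{Kri03} proposed the representations of non-compactly supported wavelets as the next class to be understood.

Here we find how much regularity a finite decomposition needs. Let
\[
\omega_m(t)=\sup_{|h|\le t}\|m(\cdot+h)-m\|_{L^2}.
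\]
Our main result, Theorem \ref{torus}, says that there is a constant $c_\bN>0$ with the following property. If
\begin{equation}\label{hyp}
\limsup_{t\to0}\ \omega_m(t)\log(1/t)<c_\bN,
\end{equation}
then $\dim\cA_m<\infty$, $\pi_m$ is a finite sum of cycles, and every cycle is a finite sum of mutually inequivalent atoms, which are permuted cyclically. Continuity is not assumed. Condition \eqref{hyp} holds for all H\"older, Dini and piecewise smooth filters, and for all filters of positive Sobolev regularity. In particular it covers the Shannon, Meyer, Battle--Lemari\'e and rational filters.

Only the value of the constant in \eqref{hyp} can be improved. By Theorem \ref{counter}, for every expansive $\bN$ there is a filter bank with
\[
\omega_m(t)=O\bigl(1/\log(1/t)\bigr)
\]
for which $\pi_m$ has infinitely many mutually orthogonal nonzero subrepresentations. For the dilation by $2$ on $\T^2$ there is such a filter bank which is continuous and has this modulus in the uniform norm.

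The estimates of \cite{BJ99} also extend. For polynomial filters with frequencies in a finite set $D$, Theorem \ref{bounds} gives
\begin{equation}\label{sharp}
\dim\cA_m=\sum_j\mu_j^2\le\#\bigl(\Z^\nu\cap(-\bT)\bigr),
\end{equation}
where the $\mu_j$ are the multiplicities of the inequivalent atoms. The description in \cite{BEJ00} of the commutant, as a space of matrices indexed by $\Z^\nu\cap(-\bT)$, leads only to the square of the right-hand side. The same theorem gives $\dim\cA_m\le Cd^\nu$ whenever $\omega_m(t)\le(dt)^s$. Example \ref{mult} shows that equality in \eqref{sharp} can hold with a single atom of arbitrarily large multiplicity. So the inequivalence of atoms belonging to different cycles is the one part of the monomial theorem that does not extend.

To prove the main theorem we compare $m$ with filters depending on finitely many digits, at all scales at once. This produces a convolution equation for the compressions of $\cA$ to a fixed finite-dimensional subspace. The equation forces a gap in the spectrum of the shift automorphism of $\cA$, and finiteness follows from the gap. The counterexamples come from solving infinitely many cohomological equations with one unknown function; this is done in Section \ref{cob}.

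\section{Filter banks and the commutant of $\UHF_N$}

We work both on $\T^\nu$ and on $\Sigma=\{0,\dots,N-1\}^{\mathbb N}$, with the uniform product measure and the shift $T$. Let $X$ be either space, $\PP$ its probability measure, and $\cH=L^2(X)$. Definitions \eqref{bank} and \eqref{rep} make sense on $X$. The operator
\[
Lf(y)=\frac1N\sum_{Tx=y}f(x)
\]
preserves integrals, and $S_i^*\xi=\sqrt N\,L(\overline{m_i}\xi)$. On the torus, $Lz^n$ equals $z^{\bN^{-1}n}$ if $n\in\bN\Z^\nu$ and vanishes otherwise. A function on $\Sigma$ has \emph{depth} $k$ if it depends on the first $k$ letters only, and then $L^kf$ is constant. In both cases it follows that $L^nf\to\int f$ in $L^1$ for all $f\in L^1$.

For a word $I=(i_1,\dots,i_n)$ put $S_I=S_{i_1}\cdots S_{i_n}$, and let $\alpha(A)=\sum_iS_iAS_i^*$. The commutant of $\{S_IS_J^*\mid |I|=|J|=n\}$ is $\alpha^n(\cB(\cH))$. Therefore $\cA=\bigcap_n\alpha^n(\cB(\cH))$, and $\alpha$ restricts to an automorphism of $\cA$. We write $\beta$ for its inverse. Then
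\begin{equation}\label{beta}
S_i^*A=\beta(A)S_i^*\quad(A\in\cA),\qquad \pi_m(\cO_N)'=\{A\in\cA\mid\beta(A)=A\}.
\end{equation}

Let $\cE$ be a finite-dimensional Hilbert space. For $\Psi,\Psi'\in L^2(X;\cE)=\cH\otimes\cE$ write $A[\Psi,\Psi']=\langle\Psi,(A\otimes1)\Psi'\rangle$. Define $V=V_m$ by
\[
(V\Psi)(y)=N^{-1/2}\sum_{Tx=y}\Psi(x)\otimes\overline{m(x)}\in\cE\otimes\C^N.
\]
The components of $V\Psi$ are the functions $S_i^*\Psi$. The map $V$ can be iterated, and each application enlarges $\cE$.

\begin{lemma}\label{V}
Let $m$ and $m'$ be filter banks.
\begin{enumerate}
\item Pointwise, $\langle V\Psi,V\Psi'\rangle=L\langle\Psi,\Psi'\rangle$. In particular $V$ is isometric.
\item $A[\Psi,\Psi']=\beta(A)[V\Psi,V\Psi']$ for $A\in\cA$.
\item $\|V_m\Psi-V_{m'}\Psi\|_2\le\sqrt N\,\|m-m'\|_2\|\Psi\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{bank}, and (2) from $A=\alpha(\beta(A))$. By the Cauchy--Schwarz inequality,
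\[
|V_m\Psi-V_{m'}\Psi|^2\le\|\Psi\|_\infty^2\,N\,L|m-m'|^2,
\]
and integration gives (3).
\end{proof}

\begin{lemma}\label{factor}
Let $\chi\colon X\to X'$ be a measure-preserving map between two of our spaces. Suppose that $\chi T=T\chi$, and that $\chi$ maps $T^{-1}\{y\}$ bijectively onto $T^{-1}\{\chi y\}$ for all $y$. If $m$ is a filter bank on $X'$, then $m\circ\chi$ is a filter bank on $X$, and $\pi_m$ is equivalent to a subrepresentation of $\pi_{m\circ\chi}$.
\end{lemma}

\begin{proof}
Condition \eqref{bank} is inherited. Let $S_i$ and $S_i'$ be the isometries on $L^2(X)$ and $L^2(X')$. The isometry $W\xi=\xi\circ\chi$ satisfies $WS_i'=S_iW$. Hence $S_i^*W=S_i^*\sum_jWS_j'S_j'^*=WS_i'^*$.
\end{proof}

\section{Cycles and atoms for filters of logarithmic regularity}

We begin on $\Sigma$. Let $\delta_k(m)$ be the $L^2$ distance from $m$ to the set of filter banks of depth $k$, and assume
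\begin{equation}\label{hypS}
\limsup_{k\to\infty}k\,\delta_k(m)<\varepsilon/\sqrt N,\qquad\varepsilon=2^{-11}.
\end{equation}
Fix a power of two $K_0$ and, for every $l\ge K_0$, a filter bank $m^{(l)}$ of depth $l$ with $\sqrt N\|m-m^{(l)}\|_2\le\varepsilon/l$. Write $V_l=V_{m^{(l)}}$. Let $P$ be the projection of $\cH$ onto the functions of depth $K_0$.

For a power of two $K$, let $\cC_K$ be the class of vector-valued functions $\Psi$ with $\|\Psi\|_2\le1$ for which there is an integer $k$, $1\le k\le K$, such that
\[
\Psi\text{ has depth }k\quad\text{and}\quad k\|\Psi\|_\infty\le K.
\]
A \emph{term} of \emph{level} $K$ and \emph{delay} $n\ge0$ is an expression
\[
A\longmapsto t\,\beta^n(A)[\Psi,\Psi'],\qquad t>0,\quad\Psi,\Psi'\in\cC_K,
\]
regarded as a linear functional on $\cA$. Its \emph{weight} is $tK^{1/4}$. The norm of the functional is at most $t$, and so at most the weight.

\begin{lemma}\label{step}
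A term of level $K\ge2K_0$ is the sum of a series of terms which have levels at least $K_0$, have strictly larger delays, and have total weight at most $0.97$ times that of the given term.
\end{lemma}

\begin{proof}
We may take $t=1$ and $n=0$. Let $k$ be as in the definition of $\Psi\in\cC_K$, and let $l\ge K_0$. By Lemma \ref{V}(1), $|V_l^j\Psi|^2=L^j|\Psi|^2$. This is at most $\|\Psi\|_\infty^2$ for all $j$, and it is the constant $\|\Psi\|_2^2\le1$ for $j\ge k$. Thus
\[
\sum_{j=0}^{K-1}\|V_l^j\Psi\|_\infty\le k\|\Psi\|_\infty+K\le2K.
\]
The identity $V^K-V_l^K=\sum_{j<K}V^{K-1-j}(V-V_l)V_l^j$ and Lemma \ref{V}(3) now give
\begin{equation}\label{compare}
\|V^K\Psi-V_l^K\Psi\|_2\le2K\varepsilon/l.
\end{equation}
The map $V_l$ takes functions of depth $j$ to functions of depth $\max(j,l)-1$. So $V_l^K\Psi$ has depth $l$, and its sup norm is at most $1$.

For $r\ge0$ put $\Psi_r=V_l^K\Psi$ with $l=2^{r-1}K$. Put also
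\[
\Delta_r=\Psi_{r+1}-\Psi_r,\qquad t_r=2^{-8-r},\qquad K^{(r)}=2^{9+2r}K.
\]
By \eqref{compare}, $\Psi_r\to V^K\Psi$ and $\|\Delta_r\|_2\le6\varepsilon2^{-r}\le t_r$. The function $\Delta_r/t_r$ has depth $2^rK$ and sup norm at most $2^{9+r}$, so it belongs to $\cC_{K^{(r)}}$. So do $\Psi_r$ and $\Psi_{r+1}$, while $\Psi_0\in\cC_{K/2}$.

Define $\Psi_r'$ and $\Delta_r'$ in the same way from $\Psi'$. With $B=\beta^K(A)$, Lemma \ref{V}(2) yields
\[
A[\Psi,\Psi']=B[\Psi_0,\Psi_0']+\sum_{r\ge0}t_r\bigl(B[\Delta_r/t_r,\Psi_{r+1}']+B[\Psi_r,\Delta_r'/t_r]\bigr).
\]
The total weight on the right is
\[
(K/2)^{1/4}+2\sum_{r\ge0}t_r(K^{(r)})^{1/4}
=K^{1/4}\Bigl(2^{-1/4}+\frac{2^{-19/4}}{1-2^{-1/2}}\Bigr)<0.97\,K^{1/4}.\qedhere
\]
\end{proof}

Let $\mathcal W$ be the commutative algebra of power series $c(\lambda)=\sum_{n\ge0}c_n\lambda^n$ with $\sum|c_n|<\infty$. Since $\beta$ is isometric, $c(\beta)$ is a bounded operator on $\cA$ for every $c\in\mathcal W$.

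\begin{proposition}\label{annih}
Assume \eqref{hypS}.
\begin{enumerate}
\item If $A\in\cA$ and $P\beta^n(A)P=0$ for all $n\ge1$, then $A=0$.
\item There is a $c\in\mathcal W$ with $c(0)=1$ and $c(\beta)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi,\eta\in\cH$ be unit vectors of finite depth. Then $A\mapsto\langle\xi,A\eta\rangle$ is a term of some level $K\ge2K_0$. Expand it by Lemma \ref{step}. Set aside the terms of level $K_0$, expand all the others again, and continue. The terms created in round $p$ have total weight at most $0.97^pK^{1/4}$. In the limit we obtain a series of terms of level $K_0$, with positive delays and finite total weight.

If $\Psi,\Psi'\in\cC_{K_0}$, then $B[\Psi,\Psi']$ is a linear function of $PBP$ of norm at most one. Collecting terms of equal delay, we get
\begin{equation}\label{renewal}
\langle\xi,A\eta\rangle=\sum_{n\ge1}\varphi_n\bigl(P\beta^n(A)P\bigr),\qquad\sum_n\|\varphi_n\|<\infty,
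\end{equation}
where the linear functionals $\varphi_n$ do not depend on $A$. This proves (1).

Let $J_a(A)$ be the finitely many matrix entries of $PAP$ in an orthonormal basis of $P\cH$. Applying \eqref{renewal} to pairs of basis vectors gives
\[
J_a=\sum_bJ_b\circ g_{ab}(\beta),\qquad g_{ab}\in\mathcal W,\quad g_{ab}(0)=0.
\]
Let $c=\det(\delta_{ab}-g_{ab})\in\mathcal W$. Then $c(0)=1$, and multiplication by the adjugate matrix shows that $J_a\circ c(\beta)=0$ for all $a$. As $c(\beta)$ commutes with $\beta$, we have $P\beta^n(c(\beta)A)P=0$ for all $n$ and $A$. By (1), $c(\beta)=0$.
\end{proof}

We need two classical facts. First, if an automorphism of a von Neumann algebra fixes only the scalars, then its spectrum as a Banach space operator is a closed subgroup of the unit circle \cite{Sto74}. (In this case the spectrum equals the Connes spectrum; see \cite[Section 8.8]{Ped79}.) Second, an invertible isometry of a Banach space with spectrum $\{1\}$ is the identity \cite{Gel41}.

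\begin{theorem}\label{shift}
Let $m$ be a filter bank on $\Sigma$ satisfying \eqref{hypS}. Then $\dim\cA_m<\infty$, and $\pi_m$ is a finite direct sum of irreducible representations. The restriction of each of these to $\UHF_N$ is a finite direct sum of mutually inequivalent irreducible representations, whose projections are permuted cyclically by $\alpha$.
\end{theorem}

\begin{proof}
By \eqref{beta} and Proposition \ref{annih}(1), the map $A\mapsto PAP$ is injective on $\pi_m(\cO_N)'$. So this algebra is finite-dimensional, and $1$ is a finite sum of its minimal projections.

Let $Q$ be such a minimal projection. The automorphism $\beta$ of $Q\cA Q$ fixes only the scalars, so its spectrum is a closed subgroup of the circle. Each point of the spectrum is an approximate eigenvalue, and hence is a zero of the series $c$ of Proposition \ref{annih}. But $c$ does not vanish on the whole circle, since its mean value there is $c(0)=1$. The spectrum is therefore the group of $p$-th roots of unity for some $p$. Hence $\beta^p$ is the identity on $Q\cA Q$, and $Q\cA Q$ is the sum of the $p$ eigenspaces of $\beta$.

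If $A$ is an eigenvector, then $A^*A$ and $AA^*$ are fixed, so $A$ is a multiple of a unitary of $Q\cA Q$. If $B$ has the same eigenvalue, then $A^*B$ is fixed. So each eigenspace is one-dimensional. Choose a unitary eigenvector $U$ with eigenvalue $e(1/p)$, normalized so that $U^p=Q$. Then $U$ generates $Q\cA Q$. Thus $Q\cA Q\cong\C^p$, and $\beta$ permutes the spectral projections of $U$ cyclically.

Since $Q\cA Q$ is the commutant of $\UHF_N$ on $Q\cH$, this proves the last assertion. It also shows that $1$ is a finite sum of minimal projections of $\cA$, so $\dim\cA<\infty$.
\end{proof}

We pass to the torus by lifting to digit expansions. A similar device is used in \cite[Section 9.3]{BJ99}.

\begin{theorem}\label{torus}
For every expansive $\bN$ there is a constant $c_\bN>0$ such that the conclusions of Theorem \ref{shift} hold for every filter bank on $\T^\nu$ satisfying \eqref{hyp}. In particular they hold if $\omega_m(t)=o(1/\log(1/t))$.
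\end{theorem}

\begin{proof}
Choose representatives $r_0,\dots,r_{N-1}$ of $\Z^\nu/\bM\Z^\nu$. For $w\in\Sigma$ put
\[
\tilde\kappa(w)=\sum_{j\ge1}\bM^{-j}r_{w_j}\in\R^\nu,\qquad\kappa(w)=\tilde\kappa(w)\bmod\Z^\nu.
\]
Then $\kappa T=T\kappa$, and $\kappa$ is bijective on the fibres of $T$. Hence $L(f\circ\kappa)=(Lf)\circ\kappa$. For $n\ne0$ and $k$ large, $\int z^n\circ\kappa=\int(L^kz^n)\circ\kappa=0$. So $\kappa$ preserves measure. By Lemma \ref{factor}, $\pi_m$ is a subrepresentation of $\pi_{m\circ\kappa}$. The conclusions of Theorem \ref{shift} pass to subrepresentations, so it is enough to verify \eqref{hypS} for $m\circ\kappa$.

For almost every $v\in\Sigma$, the function $w\mapsto m(\kappa(w_1\cdots w_kv))$ is a filter bank of depth $k$. Averaging over $v$ gives
\[
\delta_k(m\circ\kappa)^2\le\iint\bigl|m(\kappa w)-m\bigl(\kappa w+\bM^{-k}(\tilde\kappa v-\tilde\kappa T^kw)\bigr)\bigr|^2\,d\PP(v)\,d\PP(w).
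\]
The distribution of $\tilde\kappa v$ is dominated by Lebesgue measure on $\R^\nu$, because its image in $\T^\nu$ is Haar measure. Let $R$ be the diameter of $\tilde\kappa(\Sigma)$. The inner integral is then at most
\[
\int_{|h|\le R}|m(\kappa w)-m(\kappa w+\bM^{-k}h)|^2\,dh.
\]
Integrating in $w$, we obtain $\delta_k(m\circ\kappa)\le C\,\omega_m(R\|\bM^{-k}\|)$, where $C$ and $R$ depend only on $\bN$. Since $\|\bM^{-k}\|$ decays exponentially, \eqref{hyp} implies \eqref{hypS} when $c_\bN$ is small enough.
\end{proof}

\begin{remark}
By Parseval's identity, $\omega_m(t)^2\le4\pi^2t+4\sum_{|n|>t^{-1/2}}|\hat m(n)|^2$. So the theorem applies whenever $\sum_n|\hat m(n)|^2\log^2(2+|n|)<\infty$. It also applies under the Dini condition $\int_0^1\omega_m(t)\,dt/t<\infty$, because $\frac12\omega_m(t)\log(1/t)\le\int_t^{\sqrt t}\omega_m(s)\,ds/s$.
\end{remark}

\section{Multiplicities and the number of atoms}

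For a unit vector $\xi\in\cH$ define the positive operator of trace one
\[
\rho_n(\xi)=\sum_{|I|=n}|S_I^*\xi\rangle\langle S_I^*\xi|.
\]
The next lemma needs no regularity of $m$. It is the source of the squares in \eqref{sharp}.

\begin{lemma}\label{flat}
Let $(Q_{st})_{s,t=1}^\mu$ be matrix units in $\cA$, let $\xi_1\in Q_{11}\cH$ be a unit vector, and put $\xi_s=Q_{s1}\xi_1$. Then $\limsup_n\|\rho_n(\xi_s)\|\le1/\mu$ for each $s$.
\end{lemma}

\begin{proof}
For a unit vector $v=(v_I)_{|I|=n}$ put $R_v=\sum_Iv_IS_I^*$. Then $\|\rho_n(\xi)\|=\sup_v\|R_v\xi\|^2$. The operator $R_v^*R_v$ lies in $\pi_m(\UHF_N)$ and so commutes with the $Q_{st}$. Therefore $\|R_v\xi_s\|$ does not depend on $s$.

The number $(R_v\xi_s)(y)$ is the inner product of $(V^n\xi_s)(y)$ with a unit vector independent of $s$. Hence $\sum_s|(R_v\xi_s)(y)|^2\le\|\Gamma_n(y)\|$, where $\Gamma_n(y)$ is the Gram matrix of the vectors $(V^n\xi_s)(y)$. It follows that
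\[
\mu\|\rho_n(\xi_s)\|\le\int\|\Gamma_n\|\,d\PP.
\]
By Lemma \ref{V}(1), the entries of $\Gamma_n$ are $L^n(\overline{\xi_s}\xi_t)$. The $\xi_s$ are orthonormal, so these entries converge to $\delta_{st}$ in $L^1$, and the integral tends to $1$.
\end{proof}

\begin{theorem}\label{bounds}
Let $m$ be a filter bank on $\T^\nu$.
\begin{enumerate}
\item Suppose the $m_i$ are trigonometric polynomials with frequencies in a finite set $D$, and let $\bT$ be given by \eqref{tile}. Then
\[
\dim\cA_m\le\#\bigl(\Z^\nu\cap(-\bT)\bigr).
\]
If $\nu=1$ and $\bN=N$, this is at most $1+\lfloor\operatorname{diam}(D)/(N-1)\rfloor$.
\item Suppose $\omega_m(t)\le(dt)^s$ for all $t>0$, where $d\ge1$ and $0<s\le1$. Then $\dim\cA_m\le Cd^\nu$, where $C$ depends only on $\bN$ and $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\cA=\bigoplus_jM_{\mu_j}(\C)$ is finite-dimensional, by Theorem \ref{torus}. Suppose that $F\subset\Z^\nu$ is finite, that $P_F$ is the projection onto $\operatorname{span}\{z^k\mid k\in F\}$, and that for some $\gamma>0$
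\begin{equation}\label{tight}
\liminf_n\operatorname{tr}\bigl(P_F\rho_n(\xi)\bigr)=\liminf_n\|(P_F\otimes1)V^n\xi\|_2^2\ge\gamma
\end{equation}
for all trigonometric polynomials $\xi$ of norm one. Since $V$ is isometric, \eqref{tight} then holds for all unit vectors.

In each summand of $\cA$ choose matrix units $Q^j_{st}$ and vectors $\xi^j_s$ as in Lemma \ref{flat}, and put
\[
\sigma_n=\sum_j\mu_j\sum_{s=1}^{\mu_j}\rho_n(\xi^j_s).
\]
By \eqref{beta}, $\rho_n(\xi^j_s)$ is supported by $\beta^n(Q^j_{ss})$, and these projections are mutually orthogonal. Lemma \ref{flat} therefore gives $\limsup\|\sigma_n\|\le1$. Hence
\begin{equation}\label{count}
\gamma\dim\cA=\gamma\sum_j\mu_j^2\le\liminf_n\operatorname{tr}(P_F\sigma_n)\le\#F.
\end{equation}
It remains to find $F$ and $\gamma$.

(1) We argue as in \cite[Section 3]{BEJ00}. If $|I|=n$, the frequencies of $S_I^*z^k$ are lattice points of the form $\bN^{-n}k-\sum_{j=1}^n\bN^{-j}d_j$ with $d_j\in D$. Their distance to the compact set $-\bT$ tends to zero uniformly as $n\to\infty$, so they lie in $-\bT$ for large $n$. Thus \eqref{tight} holds with $F=\Z^\nu\cap(-\bT)$ and $\gamma=1$. When $\nu=1$ and $\bN=N$, the set $\bT$ lies in an interval of length $\operatorname{diam}(D)/(N-1)$.

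(2) Let $\tau_h$ be translation by $h$. Then $\tau_hm$ is a filter bank, and $\tau_{\bM h}V_m=V_{\tau_hm}\tau_h$. Let $\xi$ be a trigonometric polynomial of norm one, and put $\Delta_n(h)=\|\tau_hV^n\xi-V^n\xi\|_2$. For $n$ at least some $n_0$ we have $|V^n\xi|^2=L^n|\xi|^2=1$. For such $n$, Lemma \ref{V} gives
\[
\Delta_{n+1}(\bM h)\le\Delta_n(h)+\sqrt N\,\omega_m(|h|).
\]
By iteration,
\[
\Delta_n(h)\le\Delta_{n_0}(\bM^{n_0-n}h)+\sqrt N\sum_{j\ge1}\bigl(d\,|\bM^{-j}h|\bigr)^s.
\]
So there is an $a=a(\bN,s)>0$ such that $\Delta_n(h)\le\frac12+o(1)$ uniformly for $|h|\le a/d$.

By Parseval's identity, $\Delta_n(h)^2$ is the sum over $k$ of $2-2\cos(2\pi k\cdot h)$ times the squared norm of the $k$-th Fourier coefficient of $V^n\xi$. The mean of $2-2\cos(2\pi k\cdot h)$ over the ball $|h|\le a/d$ is at least $1$ when $|k|>C_\nu d/a$. Hence \eqref{tight} holds with $F=\{k\mid|k|\le C_\nu d/a\}$ and $\gamma=3/4$.
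\end{proof}

For monomial filters, (1) is an equality by \cite[Proposition 3.12]{BJ99}. The same result, applied to the digit sets $pD$ with $p$ prime to $N$, shows that the order $d^\nu$ in (2) cannot be lowered. We next show that (1) can be an equality when $\cA$ is a full matrix algebra.

\begin{example}\label{mult}
Let $\nu=1$, $\bN=4$, $\ell\ge1$ and $q=4^\ell$. Define unitary matrices, with indices in $\{0,1\}$, by
\[
F(z)=\frac1{\sqrt2}\begin{pmatrix}1&z^2\\ z&-z^3\end{pmatrix},\qquad U(z)=F(z)F(z^q)^*.
\]
Put $m_{ab}=U_{ab}/\sqrt2$. For a fixed value of $z^4$, the four matrices $F(z)/\sqrt2$ are orthonormal in the Hilbert--Schmidt inner product. So are the four matrices $U(z)/\sqrt2$, and thus $m$ is a filter bank. We claim that
\[
\cA_m\cong M_{2^\ell}(\C).
\]

The frequencies of $m$ lie in $[2-3q,1]$. Hence $\Z\cap(-\bT)\subset\{0,\dots,q-1\}$, and $\dim\cA\le q$ by Theorem \ref{bounds}. Let $P$ be the projection onto $\cK=\operatorname{span}\{1,z,\dots,z^{q-1}\}$. The functions
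\[
g_{\mathbf a,\mathbf c}(z)=2^{\ell/2}\prod_{j=1}^\ell F_{a_jc_j}(z^{4^{j-1}}),\qquad\mathbf a,\mathbf c\in\{0,1\}^\ell,
\]
are the monomials in $\cK$ up to sign. They identify $\cK$ with $\C^{2^\ell}\otimes\C^{2^\ell}$. From $F(z)=U(z)F(z^q)$ we get
\[
g_{\mathbf a,\mathbf c}=2^{-1/2}\sum_bS_{a_1b}\,g_{(a_2,\dots,a_\ell,b),(c_2,\dots,c_\ell,c_1)}.
\]
So $S_{ab}^*$ leaves $\cK$ invariant and acts on it as $v_{ab}\otimes R$. Here $R$ is the unitary which permutes the entries of $\mathbf c$ cyclically, and $\sum v_{ab}^*v_{ab}=1$. Consequently $PAP=1\otimes Y$ implies $P\alpha(A)P=1\otimes R^*YR$.

Let $Y$ be a unitary on $\C^{2^\ell}$, and regard $1\otimes R^nYR^{-n}$ as an operator on $\cH$ vanishing on $\cK^\perp$. Any weak limit point $A_Y$ of $\alpha^n(1\otimes R^nYR^{-n})$ is a contraction in $\cA$ with $PA_YP=1\otimes Y$. As this compression is unitary on $\cK$, $A_Y$ commutes with $P$. The compressions span a space of dimension $q$, so the $A_Y$ span $\cA$. Compression to $\cK$ is therefore an isomorphism of $\cA$ onto $1\otimes M_{2^\ell}(\C)$, as claimed.

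For $\ell=1$ we have $R=1$, and $\pi_m$ is the sum of two copies of one irreducible representation of $\cO_4$.
\end{example}

\section{Simultaneous coboundaries}\label{cob}

In this section $b\ge2$ is an integer and $Tx=bx$ on $\T^\nu$. A function has \emph{depth} $k$ if it depends only on the first $k$ base-$b$ digits of the coordinates. Let $E_k$ be the conditional expectation onto these functions. A bounded real function $f$ is \emph{regular} if $\|f-E_kf\|_1$ decays exponentially. Put
\[
\partial f=f-f\circ T,\qquad\nz f=\int\operatorname{dist}(f,\Z)\,d\PP,
\]
and, for integers $s\ge1$,
\[
\mathsf A_sf=\frac1s\sum_{j=0}^{s-1}f\circ T^j,\qquad\mathsf B_sf=\sum_{j=0}^{s-1}\frac{s-1-j}s\,f\circ T^j.
\]
Then
\begin{equation}\label{avg}
f=\mathsf A_sf+\partial\mathsf B_sf.
\end{equation}

Spreading a cocycle along towers to make it cohomologous to a continuous one is an old idea; see \cite{Koc76}, and see \cite{Qua97} for continuous coboundaries with discontinuous transfer functions. We need a version which solves countably many equations at once and controls the modulus of continuity.

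\begin{proposition}\label{cobprop}
Let $\theta_q$ and $W_q$, $q\ge1$, be regular functions with $|W_q|\le1$. Suppose there are a constant $\Lambda$ and real functions $c_r$, $r\ge1$, such that
\[
|c_r|\le\Lambda,\qquad c_r\text{ has depth at most }\Lambda r,\qquad\int W_qc_r\,d\PP=\delta_{qr}.
\]
Then there are a continuous real function $\phi$ on $\T^\nu$ and measurable real functions $g_q$ such that
\[
\sup_x|\phi(x+h)-\phi(x)|=O\bigl(1/\log(1/|h|)\bigr)\quad\text{as }h\to0,
\]
and $\theta_q+W_q\phi\equiv\partial g_q\pmod1$ almost everywhere for every $q$.
\end{proposition}

\begin{proof}
Put $K_l=16^{l^2}$, and let $r(l)\le l$ be such that $2^{r(l)-1}$ is the largest power of two dividing $l$. Each $q$ occurs as $r(l)$ once in every $2^q$ consecutive values of $l$. Starting from an $l_0$ which is large in terms of $b$, $\nu$ and $\Lambda$, we construct real functions $\phi_l$ and $h_{q,l}$ for $l\ge l_0$. We put
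\[
\Phi_l=\sum_{l_0\le j<l}\phi_j,\qquad g_{q,l}=\sum_{l_0\le j<l}h_{q,j},\qquad\eta_{q,l}=\theta_q+W_q\Phi_l-\partial g_{q,l}.
\]
The induction hypothesis is that $|\Phi_l|\le1$, that $\Phi_l$ has Lipschitz constant at most $b^{K_l/2}$, and that every $\partial g_{q,l}$ has depth $K_l$.

Stage $l$ corrects equation number $r=r(l)$. Write $K=K_l$, $K'=2^lK$ and $\eta=E_K\eta_{r,l}$. Implied constants never depend on $l$, and they depend on $q$ or $r$ only where a subscript says so. By regularity and the induction hypothesis,
\begin{equation}\label{cyl}
\|\eta-\eta_{r,l}\|_1=O_r(K^{-2}).
\end{equation}

\emph{Step 1: markers.} Choose $p$ with $2K\le b^p<2bK$. Let $Y_0$ be the set where the first $p$ digits of the first coordinate are $1,0,\dots,0$, and let
\[
Y=\{x\in Y_0\mid T^jx\notin Y_0\text{ for }1\le j<K\}.
\]
The word $10\cdots0$ cannot overlap itself, so $\PP(Y_0\cap T^{-j}Y_0)\le b^{-2p}$ for $j\ge1$. Hence $1/(4bK)\le\PP(Y)\le1/K$. The set $Y$ has depth $2K$, and visits of an orbit to $Y$ are at least $K$ steps apart.

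Let $n(x)=\min\{j\ge1\mid T^jx\in Y\}$. The set $\{n\le K\}$ is the disjoint union of the sets $T^{-j}Y$, $1\le j\le K$. So it has depth $3K$ and measure at least $1/(4b)$. Its preimages under the powers of $T^{3K}$ are independent, and therefore
\begin{equation}\label{gap}
\PP(n>K')\le\bigl(1-\tfrac1{4b}\bigr)^{\lfloor2^l/3\rfloor}=O(K^{-2}).
\end{equation}

\emph{Step 2: moving $\eta$ to the markers.} Let $H(x)=\sum_{0\le j<n(x)}\eta(T^jx)$. On $Y\cap\{n\le K'\}$, let $\Theta$ be the representative of $H$ modulo $1$ in $[-\frac12,\frac12)$, and put $\Theta=0$ elsewhere. Let $h=H$ on $\{n\le K'\}\setminus Y$, and $h=0$ elsewhere. On $\{n\le K'\}$ we have $\Theta+h\equiv H$ and $h\circ T=H-\eta$. Thus
\begin{equation}\label{moved}
\eta\equiv\Theta+\partial h\pmod1\quad\text{on }\{n\le K'\}.
\end{equation}
Clearly $\nz h\le K'\nz\eta$ and $\|\Theta\|_1\le1/K$. Kac's formula $\int_Y\sum_{j<n}f\circ T^j=\int f$, applied to $f=\operatorname{dist}(\eta,\Z)$, gives $\|\Theta\|_1\le\nz\eta$.

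\emph{Step 3: spreading.} Let $s$ run over the powers of two in $[K,K']$. Put
\[
\Theta_s=\Theta\,1_{\{s\le n<2s\}},\qquad\psi_s=\mathsf A_s\Theta_s,\qquad\psi=\sum_s\psi_s,\qquad h'=h+\sum_s\mathsf B_s\Theta_s.
\]
We have $\Theta=\sum_s\Theta_s$, since $n\ge K$ on $Y$. Two points of an orbit at which $\Theta_s\ne0$ are at least $s$ steps apart. So at most one summand of $\mathsf A_s\Theta_s$ is nonzero, and $|\psi_s|\le1/(2s)$. The function $\Theta_s$ has depth $4s$, so $\psi_s$ has depth $5s$ and $h'$ has depth $5K'$. Also $\partial\psi_s=(\Theta_s-\Theta_s\circ T^s)/s$. Together with \eqref{avg}, \eqref{gap} and \eqref{moved}, these facts give
\begin{gather}
|\psi|\le K^{-1},\qquad\|\partial\psi\|_1\le2K^{-2},\label{psi}\\
\nz{\eta-\psi-\partial h'}=O(K^{-2}),\qquad\nz{h'}\le2K'\nz\eta.\label{spread}
\end{gather}

\emph{Step 4: smoothing.} The function $-c_r\psi_s$ has depth $5s$. Let $\phi^{(s)}$ be its convolution with the normalized indicator function of $[0,b^{-6s}]^\nu$, and put $\phi_l=\sum_s\phi^{(s)}$. The convolution changes the function only on a set of measure at most $\nu b^{-s}$. Hence
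\begin{equation}\label{smooth}
|\phi^{(s)}|\le\Lambda/s,\qquad\operatorname{Lip}\phi^{(s)}\le b^{7s},\qquad\|\phi_l+c_r\psi\|_1=O(K^{-2}).
\end{equation}

\emph{Step 5: the effect on equation $q$.} Let $k=K^{1/4}$, $a=K^{1/2}$ and $\zeta=c_rE_kW_q-\delta_{qr}$. As $\Lambda r\le k$, the function $\zeta$ has depth $k$ and mean zero. Also $|\zeta|\le\Lambda+1$. By \eqref{smooth} and the regularity of $W_q$,
\begin{equation}\label{effect}
\|W_q\phi_l+\delta_{qr}\psi+\zeta\psi\|_1=O_q(K^{-2}).
\end{equation}
The functions $\zeta\circ T^i$ and $\zeta\circ T^j$ are independent for $|i-j|\ge k$. So $\|\mathsf A_a\zeta\|_2=O(\sqrt{k/a})=O(K^{-1/8})$. With \eqref{psi} this yields
\begin{equation}\label{small}
\|\mathsf A_a(\zeta\psi)\|_1\le\|\psi\|_\infty\|\mathsf A_a\zeta\|_2+a\|\zeta\|_\infty\|\partial\psi\|_1=O(K^{-9/8}),
\end{equation}
and also $|\mathsf B_a(\zeta\psi)|=O(K^{-1/2})$. Define
\[
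h_{q,l}=\delta_{qr}h'-\mathsf B_a(\zeta\psi).
\]
This function has depth $6K'$. In view of \eqref{smooth} and $K_{l+1}=16^{2l+1}K$, the induction hypothesis holds at $l+1$.

By \eqref{avg} and \eqref{effect}, $\eta_{q,l+1}$ differs from
\[
\eta_{q,l}-\delta_{qr}(\psi+\partial h')-\mathsf A_a(\zeta\psi)
\]
by $O_q(K^{-2})$ in $L^1$. So \eqref{cyl}, \eqref{spread} and \eqref{small} imply
\begin{align}
\nz{\eta_{q,l+1}}&\le(1-\delta_{qr})\nz{\eta_{q,l}}+O_q(K^{-9/8}),\label{rec1}\\
\nz{h_{q,l}}&\le2\delta_{qr}K'\nz{\eta_{q,l}}+O_q(K^{-1/2}).\label{rec2}
\end{align}

\emph{Step 6: convergence.} Fix $q$. For large $l$, equation $q$ was corrected at one of the preceding $2^q$ stages. Then \eqref{rec1} gives
\[
\nz{\eta_{q,l}}=O_q\bigl(K_{l-2^q}^{-9/8}\bigr)\le K_l^{-9/8+o(1)}.
\]
Since $K'=K_l^{1+o(1)}$, \eqref{rec2} gives $\nz{h_{q,l}}\le K_l^{-1/8+o(1)}$, which is summable. Thus $g_{q,l}$ converges modulo $1$ almost everywhere, say to $g_q$. By \eqref{smooth}, $\Phi_l$ converges uniformly to a function $\phi$. As $\nz{\eta_{q,l}}\to0$, we obtain $\theta_q+W_q\phi\equiv\partial g_q$.

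Finally, each power of two $s$ is used at no more than one stage, and $\phi=\sum_s\phi^{(s)}$. Given a small $t>0$, split this sum at $s_0=\frac1{14}\log_b(1/t)$. By \eqref{smooth}, the increments of $\phi$ over distances at most $t$ are bounded by
\[
\sum_{s\le s_0}b^{7s}t+\sum_{s>s_0}2\Lambda/s\le2\sqrt t+4\Lambda/s_0.\qedhere
\]
\end{proof}

\section{Some examples with infinite-dimensional commutant}

\begin{theorem}\label{counter}
In each of the following two cases there is a filter bank $m$, with the stated regularity, such that $\pi_m$ has infinitely many mutually orthogonal nonzero subrepresentations.
\begin{enumerate}
\item $\nu=2$, $\bN=2I$, and $\sup_x|m(x+h)-m(x)|=O(1/\log(1/|h|))$.
\item $\bN$ is any expansive matrix, and $\omega_m(t)=O(1/\log(1/t))$.
\end{enumerate}
\end{theorem}

The two constructions end in the same way, and we isolate that step.

\begin{lemma}\label{crit}
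Let $m$ be a filter bank on $X$ and $\cG$ a $\sigma$-algebra with $L(L^\infty(\cG))\subset L^\infty(\cG)$. Let $f_q$, $q\ge1$, be functions of modulus one, and let $Z_{qr}\in\cG$ have measure less than one for $q\ne r$. Suppose that for all $h\in L^\infty(\cG)$,
\begin{equation}\label{two}
S_i^*(f_qh)\in f_qL^\infty(\cG),\qquad L(\overline{f_q}f_rh)=\overline{f_q}f_r\,1_{Z_{qr}}Lh\quad(q\ne r).
\end{equation}
Then $\pi_m$ has infinitely many mutually orthogonal nonzero subrepresentations.
\end{lemma}

\begin{proof}
Let $q\ne r$ and $Z=Z_{qr}$. Iterating the second relation and integrating,
\[
\Bigl|\int\overline{f_q}f_rh\,d\PP\Bigr|\le\|h\|_\infty\int(1_ZL)^n1\,d\PP=\|h\|_\infty\,\PP\Bigl(\bigcap_{j=1}^nT^{-j}Z\Bigr).
\]
The right-hand side tends to zero, since $T$ is ergodic. So the spaces $\cK_q=f_qL^2(\cG)$ are mutually orthogonal, and they are invariant under all $S_i^*$. The closed span of the spaces $S_I\cK_q$ reduces $\pi_m$. These spans are orthogonal for different $q$, because $S_I^*S_J$ is always zero or of one of the forms $S_{I'}$, $S_{I'}^*$.
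\end{proof}

In both examples we specify a regular function $\gamma$, together with functions $W_q$ taking values in $\{0,1\}$ and functions $c_r$ as in Proposition \ref{cobprop}. We apply that proposition with $\theta_q=\gamma\cdot(W_q\circ T)$, and put
\[
u=e(\gamma+\phi\circ T),\qquad f_q=e(g_q-W_q\phi),\qquad Z_{qr}=\{W_q=W_r\}.
\]
The relation $\int W_qc_r=\delta_{qr}$ shows that $\PP(Z_{qr})<1$ for $q\ne r$. The cohomological equations become
\begin{equation}\label{fq}
f_q=u^{W_q\circ T}\cdot(f_q\circ T).
\end{equation}
Consequently
\begin{equation}\label{Lf}
L(\overline{f_q}f_rh)=\overline{f_q}f_r\,L\bigl(u^{(W_r-W_q)\circ T}h\bigr).
\end{equation}

\subsection{A continuous filter bank on $\T^2$}

Write points of $\T^2$ as $(x,y)\in[0,1)^2$, and let $b=2$. Let $\gamma(x,y)=y$, let $W_q$ be the $q$-th binary digit of $x$, and let $c_r=4W_r-2$. The hypotheses of Proposition \ref{cobprop} hold. The function $u$ is continuous and satisfies $u(x+\frac12,y)=u(x,y)=-u(x,y+\frac12)$. Hence
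\[
m_{ij}(x,y)=\tfrac12\,e(ix)\,u(x,y)^j,\qquad i,j\in\{0,1\},
\]
is a filter bank, and it has the modulus of continuity required in (1).

Let $\cG$ be generated by $x$. For $h=h(x)$, summing over the two preimages of $y$ and using \eqref{fq} gives
\[
S_{ij}^*(f_qh)=f_q\,1_{\{W_q=j\}}\cdot\frac12\sum_{2x'=x}e(-ix')h(x').
\]
The same cancellation shows that \eqref{Lf} vanishes where $W_q\ne W_r$. So \eqref{two} holds, and Lemma \ref{crit} proves part (1).

\subsection{A filter bank on $\Sigma$ for every $N$}

Identify $\Sigma$ with $\T$ by base-$N$ expansion, and let $b=N$. Let $\Omega$ be the set of $w\in\Sigma$ whose initial run of the letter $1$ has odd length. Up to a null set, $w\in\Omega$ if and only if $w_1=1$ and $Tw\notin\Omega$. Put
\begin{gather*}
\gamma(w)=w_1/N,\qquad W_q=1_\Omega\cdot(1_\Omega\circ T^{3q+1}),\\
c_r(w)=N^5\,1_{\{w_1w_2=10\}}\bigl(1_{\{w_{3r+1}w_{3r+2}w_{3r+3}=010\}}-1_{\{w_{3r+1}w_{3r+2}w_{3r+3}=000\}}\bigr).
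\end{gather*}
The functions $W_q$ are regular. Interchanging the blocks $010$ and $000$ at places $3r+1,3r+2,3r+3$ preserves the measure and changes the sign of $c_r$. It leaves $1_\Omega\circ T^j$ unchanged for every $j\ne3r+1$. Hence $\int W_qc_r=0$ for $q\ne r$. Further, $W_r=1$ where $c_r>0$ and $W_r=0$ where $c_r<0$, so $\int W_rc_r=1$. Proposition \ref{cobprop} therefore applies. Define a filter bank by
\[
m_i(w)=\begin{cases}N^{-1/2}u(w)^i&\text{if }Tw\in\Omega,\\ 1_{\{w_1=i\}}&\text{if }Tw\notin\Omega.\end{cases}
\]
The oscillation of $\phi$ on cylinders of depth $k$ is $O(1/k)$, and $1_\Omega$ is regular. So
\begin{equation}\label{mart}
\|m-E_km\|_2=O(1/k).
\end{equation}

Let $\lambda(w)$ be a blank symbol if $Tw\in\Omega$, and let $\lambda(w)=w_1$ otherwise. Let $\cG$ be generated by the functions $\lambda\circ T^j$, $j\ge0$. Since $\Omega=\{\lambda=1\}$, the $W_q$ are $\cG$-measurable. For a letter $a$, the value $\lambda(ay)$ is determined by $a$ and $1_\Omega(y)$, and it is blank when $y\in\Omega$. Hence, for $h\in L^\infty(\cG)$, the function $y\mapsto h(ay)$ is $\cG$-measurable, and on $\Omega$ it does not depend on $a$. In particular $Lh\in L^\infty(\cG)$.

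Now $W_q=0$ off $\Omega$, and $u(ay)=e(a/N)\,e(\phi(y))$. So \eqref{fq} gives
\[
S_i^*(f_qh)(y)=\begin{cases}f_q(y)\,1_{\{W_q(y)=i\}}\,h(0y)&\text{if }y\in\Omega,\\ N^{-1/2}f_q(y)\,h(iy)&\text{if }y\notin\Omega.\end{cases}
\]
If $W_q(y)\ne W_r(y)$, then $y\in\Omega$, and \eqref{Lf} vanishes at $y$ because $\sum_ae(\pm a/N)=0$. Thus \eqref{two} holds, and Lemma \ref{crit} applies to $m$.

\subsection{An arbitrary expansive matrix}

Let $r_a$ be the representatives chosen in the proof of Theorem \ref{torus}. The images $X_a\subset\T^\nu$ of the parallelepipeds $\bM^{-1}([0,1)^\nu+r_a)$ partition the torus, and $T$ maps each of them bijectively onto $\T^\nu$. Let $\chi(x)\in\Sigma$ be the itinerary of $x$ in this partition. The map $\chi$ satisfies the hypotheses of Lemma \ref{factor}. If $m$ is the filter bank just constructed on $\Sigma$, it follows that $\pi_{m\circ\chi}$ has infinitely many mutually orthogonal nonzero subrepresentations.

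The set of $x$ for which $x$ and $x+h$ lie in different $X_a$ has measure $O(|h|)$. So the first $k$ letters of $\chi(x)$ and $\chi(x+h)$ agree outside a set of measure $O(\|\bM\|^k|h|)$. By \eqref{mart},
\[
\omega_{m\circ\chi}(t)=O\bigl(k^{-1}+(\|\bM\|^kt)^{1/2}\bigr).
\]
Taking the largest $k$ with $\|\bM\|^k\le t^{-1/2}$ gives $\omega_{m\circ\chi}(t)=O(1/\log(1/t))$. This completes the proof of Theorem \ref{counter}.\qed

\section{Concluding remarks}

Theorems \ref{torus} and \ref{counter} locate the threshold for finite decomposition up to a constant factor, for every expansive matrix. The hypothesis of expansiveness cannot be dropped, even for monomials; see \cite[Section 10]{BJ99}.

The pair of theorems resembles the theory of $g$-measures, where uniqueness holds under square summability of the variations \cite{JO03} and can fail for continuous $g$ \cite{BK93}. The threshold here is different: it lies at variations of order $1/k$ at depth $k$. The reason is visible in \eqref{compare}, where the errors of successive steps are added as amplitudes rather than as probabilities.

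Lemma \ref{flat} shows which part of the multiplicity-freeness in \cite{BJ99} holds for all filters. If a vector $\xi$ defines a pure product state of $\UHF_N$, then $\|\rho_n(\xi)\|=1$ for all $n$. So an atom containing such a vector has multiplicity one, whatever the measurable filter bank. The atoms of permutative representations are of this kind. The atom in Example \ref{mult} is not. That example is built on a unitary error basis, as used in quantum teleportation \cite{Wer01}.

We have not found the best value of $c_\bN$. Our continuous counterexample lives on $\T^2$, and we have not determined the threshold for continuous filter banks on the circle. Nor do we know whether the representations in Theorem \ref{counter} are direct sums of irreducibles.

\end{document}
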